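\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathbf X}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Gauss curvature flow with a ruled side]
{Regularity of the interface in\\ the $\alpha$-Gauss curvature flow with a ruled side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cylindrical or developable piece of a convex hypersurface, with rulings of dimension $k$, stays at rest for some time under the $\alpha$-Gauss curvature flow if $k\alpha>1$. For $1\le k\le n-1$ we prove that its moving boundary is smooth at every point which can be reached from the unworn part along a ruling, and we find the exact order of contact. Nothing is assumed on the rest of the initial hypersurface. We also obtain the smoothness of the tangent cones for Monge-Amp\`ere equations which are singular along a subspace.
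\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega_0\subset\R^{n+1}$ be a convex body, and let $\M_t=\p\Omega_t$, $0\le t<T$, evolve by
\begin{equation}\label{flow}
\p_tX=-K^\alpha\nu,\qquad \alpha>0 .
\end{equation}
Here $K$ is the Gauss curvature, $\nu$ is the outer normal, and $T$ is the extinction time. The solution is understood in the viscosity sense \cite[Theorem 15]{A2000}.

Smooth uniformly convex data remain so until time $T$ \cite{T,C1985}. A flat side, on the other hand, can survive for a positive time \cite{H,CEI,A2000}, and its boundary is then a free boundary. Under non-degeneracy conditions on $\M_0$, this free boundary was shown to be smooth for short time by Daskalopoulos and Hamilton \cite{DH} (see also \cite{CW}), and for long time by Daskalopoulos and Lee \cite{DL} and Kim, Lee and Rhee \cite{KLR} for surfaces. Huang, Wang and Zhou \cite{HWZ1,HWZ2} treated all dimensions and all $\alpha>1/n$.

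In these works all $n$ principal curvatures vanish on the side. But a piece of a cylinder, on which only $k$ of them vanish, also survives when $k\alpha>1$; see \cite[Theorem 23]{A2000} and \cite{AMZ}. Examples are a rod in $\R^3$ when $\alpha>1$, and a piece of $\R^2\times\mathbb S^1$ in $\R^4$ when $\alpha=1$. In this situation the $C^{1,\beta}$ estimates of Daskalopoulos and Savin \cite{DS} apply to $\M_t$. To our knowledge the regularity of the free boundary has remained open for every $k<n$, even for short time. This is the problem considered here.

Let $\Sigma$ be a smooth, relatively open subset of $\M_0$ on which the second fundamental form has constant rank $m=n-k$, where $1\le k\le n-1$. Then $\Sigma$ is foliated by open pieces of $k$-planes, the \emph{rulings}, which need not be parallel. The \emph{ruled side} $R_t$ is the interior of $\Sigma\cap\M_t$ relative to $\Sigma$, and the \emph{interface} $\Gamma_t$ is the boundary of $R_t$ in $\Sigma$. We call $Y\in\Gamma_t$ \emph{accessible} if a segment in $\Sigma$ joins $Y$ to a point of $R_t$. Throughout the paper we assume
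\[
\sigma:=k-\frac1\alpha>0 .
\]

\begin{theorem}\label{thm1}
Let $0<t_0<T$ and let $Y\in\Gamma_{t_0}$ be accessible. The following holds in a neighbourhood of $(Y,t_0)$.
\begin{itemize}
\item[(1)] The set $\bigcup_t\Gamma_t\times\{t\}$ is a $C^\infty$ hypersurface of $\Sigma\times\R$. The interface $\Gamma_t$ is transversal to the rulings and moves with positive speed. If $k\ge2$, it meets each ruling in a uniformly convex hypersurface.
\item[(2)] There is a smooth function $a>0$ such that, for $X\in\Sigma\setminus R_t$,
\[
\dist(X,\Omega_t)=\big(a(X,t)+o(1)\big)\dist(X,\Gamma_t)^{1+1/\sigma}\quad\text{as }\dist(X,\Gamma_t)\to0 .
\]
\item[(3)] If $1/\sigma$ is an integer, then $\M_t\setminus\Sigma$ is $C^\infty$ up to $\Gamma_t$.
\end{itemize}
\end{theorem}

For instance, when $\alpha=1$ and $k=2$, the solution is smooth on each side of $\Gamma_t$, and is $C^{1,1}$ but not $C^2$ across it. Theorem \ref{thm1} needs no non-degeneracy condition, and $\M_0\setminus\Sigma$ is arbitrary. It makes no assertion at points of $\p\Sigma$ which have not yet moved, nor at non-accessible points, where a ruling is disappearing from the side. Neither kind of point occurs in the following global statement.

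\begin{corollary}\label{cor1}
Let $\Omega'\subset\R^{m+1}$ be a smooth uniformly convex body. Let $B\subset\R^{n+1}$ be an intersection of closed balls of equal radius, whose interior meets every ruling of $\R^k\times\p\Omega'$. Put $\Omega_0=(\R^k\times\Omega')\cap B$ and $\Sigma=(\R^k\times\p\Omega')\cap\operatorname{int}B$. Let $T^*$ be the supremum of the times at which $R_t$ meets every ruling. Then $T^*>0$, and for all $0<t<T^*$ the interface $\Gamma_t$ is a smooth closed hypersurface of $\Sigma$, diffeomorphic to $\mathbb S^{k-1}\times\mathbb S^m$.
\end{corollary}

There is an elliptic counterpart. At an isolated singularity of the Monge-Amp\`ere equation the tangent cone is $C^{1,1}$ by Savin \cite{S}, and smooth by Huang, Tang and Wang \cite{HTW}. Along a singular segment, Jin and Xiong \cite{JX} proved the bound $|D^2u|\le C/\dist$. Solutions with singular mass on a subspace of any dimension were constructed by Rakshit and Sen \cite{RS}. Write $x=(x',x'')\in\R^k\times\R^m$.

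\begin{theorem}\label{thm2}
Let $2\le k\le n-1$, and let $u$ be convex in $B_1\subset\R^n$. Suppose that in $B_1\setminus\{x'=0\}$ it is a smooth solution of $\det D^2u=e^{\beta(x)}$, where $\beta\in C^\infty(B_1)$. Suppose also that $\varphi=u(0,\cdot)$ is smooth, that $D^2\varphi>0$, and that $u\ge\varphi(x'')+2a_0|x'|$ for some $a_0>0$. Then the tangent cone
\[
\lim_{\lambda\to0^+}\frac{u(\lambda x',x'')-\varphi(x'')}{\lambda}
\]
is $C^\infty$ in $(x',x'')$ for $x'\ne0$, and its Hessian in $x'$ has rank $k-1$. In particular, the singular part of the Monge-Amp\`ere measure of $u$ has a smooth positive density on $\{x'=0\}$.
\end{theorem}

To prove Theorem \ref{thm1} we take the Legendre transform along the rulings only. This leads to equation \eqref{zeq}, whose linearization is modelled on
\[
-\p_t+\p_s^2+\frac{1+2/\sigma}{s}\,\p_s+\Delta_\theta+s^{2/\sigma}\Delta_z,\qquad s>0,\quad\theta\in\R^{k-1},\quad z\in\R^m .
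\]
The variables $s$ and $\theta$ are modelled on those of \cite{HTW,HWZ1}. The last term is absent for flat sides. It shows that the diffusion across the rulings vanishes at the interface, as for the Grushin operator, so the Schauder theory of \cite{DH} is not available. When $k=1$ the dual problem is a parabolic relative of the singular Dirichlet problem of Savin and Zhang \cite{SZ}. Our main estimate is a sharp one-sided bound for the second derivatives across the rulings (Lemma \ref{cross}). Once the blow-up limits are classified, we differentiate tangentially and treat the equation as an ODE in the normal variable, as in \cite{HWZ2}.

Section \ref{s2} contains the estimates for the speed and the Hessian. The growth at the interface is determined in Section \ref{s3}, and the blow-up limits are classified in Section \ref{s4}. In Section \ref{s5} we prove the results stated above.

\medskip
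\noindent{\bf Notation.} We write $f\lesssim g$ if $f\le Cg$, and $f\approx g$ if $f\lesssim g\lesssim f$. The constants may depend on the solution and on $(Y,t_0)$, but not on the parameters $M$ and $\eps$ used in the proofs. Neighbourhoods of $(Y,t_0)$ are shrunk finitely many times without comment. The indices $a,b,c$ refer to the last $m$ coordinates, and repeated indices are summed. When $k=1$ the variable $\theta$ is absent.

\section{Some estimates}\label{s2}

\subsection{The dual equation}
Write the lower boundary of $\Omega_t$ as the graph of a convex function $v(\cdot,t)$, with $v=+\infty$ off the projection of $\Omega_t$. Its Legendre transform is $u(x,t)=H((x,-1),t)$, where $H$ is the support function of $\Omega_t$. For smooth uniformly convex solutions,
\begin{equation}\label{ueq}
\frac1\alpha\log(-u_t)+\log\det D^2u=\beta(x),
\end{equation}
with $\beta=\frac12(\frac1\alpha-n-2)\log(1+|x|^2)$. The left side is concave in $(u_t,D^2u)$, and its linearization is
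\[
L=\frac1{\alpha u_t}\p_t+u^{ij}\p_{ij}.
\]

We use two known facts about \eqref{flow}. First, the viscosity solution obeys the comparison principle and is the locally uniform limit of smooth uniformly convex solutions \cite[Theorem 15]{A2000}. Second, for such solutions $t^{n\alpha/(n\alpha+1)}(-u_t)$ is nondecreasing in $t$. This is the Harnack inequality of Chow \cite{C1991}; see also \cite{A1994}. It says that $u$ is a concave function of $t^{1/(n\alpha+1)}$. Hence, for fixed $\tau>0$ and $t$ in a compact subset of $(0,T-\tau)$,
\begin{equation}\label{har}
u(x,0)-u(x,t)\lesssim-u_t(x,t)\lesssim u(x,t)-u(x,t+\tau).
\end{equation}
Next we recall Pogorelov's estimate; compare \cite{GH,HWZ1}.

\begin{lemma}\label{pog}
Let $u$ be a smooth convex solution of \eqref{ueq}, with any smooth $\beta$, on the closure of a bounded cylinder. Let $\ell(x)$ be affine, with $\ell\le u$ on the parabolic boundary. Then $(\ell-u)|D^2u|\le C$, where $C$ depends only on $n,\alpha$ and on bounds for $\ell-u$, $|D(\ell-u)|$ and $\|\beta\|_{C^2}$.
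\end{lemma}

\begin{proof}
We may take $\ell=0$. Consider a maximum point of $\log(-u)+\log u_{11}+u_1^2/2$ in $\{u<0\}$. After a shear fixing $e_1$, the matrix $D^2u$ is diagonal there, and $u_{11i}/u_{11}=-u_i/u$ for $i>1$. Since $Lu_1=\beta_1$ and $Lu_{11}\ge u^{ii}u^{jj}u_{1ij}^2+\beta_{11}$, we get
\[
0\ge\frac{n+1/\alpha}{u}-\frac{u_1^2}{u^2u_{11}}+\frac{\beta_{11}}{u_{11}}+u_{11}+u_1\beta_1 .
\]
This bounds $-uu_{11}$.
\end{proof}

\begin{lemma}\label{hess}
In the open set $\{u<u(\cdot,0)\}$, the function $u$ is a smooth solution of \eqref{ueq} with $D^2u>0$. Moreover, $(u(\cdot,0)-u)|D^2u|$ is bounded on compact subsets of $\R^n\times(0,T)$.
\end{lemma}

\begin{proof}
Consider first a smooth uniformly convex solution, and a ball $B_\epsilon(O)\subset\Omega_{t_2}$. Given $X\in\Omega_0$, choose orthonormal coordinates centred at $O$ in which $X=(0,-R)$. Then $u(\cdot,0)\ge R$, and $u\ge\epsilon\sqrt{1+|x|^2}$ for $t\le t_2$. Lemma \ref{pog} with $\ell=R$ gives $(X\cdot e-H(e,t))|D^2H(e,t)|\le C$ for all unit vectors $e$. Taking the supremum over $X$, we obtain the stated bound.

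By this bound and \eqref{har}, the smooth approximations of $u$ solve a uniformly parabolic concave equation on compact subsets of $\{u<u(\cdot,0)\}$. The Evans-Krylov and Schauder estimates \cite{L} show that they converge smoothly there.
\end{proof}

\subsection{Coordinates adapted to the rulings}
We need the following local form of the persistence of the side.

\begin{lemma}\label{pers}
If $0\le t_0<T$ and $X_0\in R_{t_0}$, then $X_0\in R_{t_0+\tau}$ for some $\tau>0$.
\end{lemma}

\begin{proof}
Write $\Sigma$ near $X_0=0$ as the graph of $v_0$, so that $v(\cdot,t_0)=v_0$ in a ball $B_{3\epsilon}$. Put $d=(|y|-\epsilon)_+$ and $\bar v=v_0+(1+t-t_0)d^{\,l}$, where $(l-2)k\alpha>l$. Since $D^2v_0$ has rank $n-k$, we have $\det D^2\bar v\lesssim d^{(l-2)k}$. Hence $\bar v_t\ge(\det D^2\bar v)^\alpha$ where $d\le d_0$, if $d_0<\epsilon$ is small. Smooth solutions satisfy $v_t\le(\det D^2v)^\alpha$. By continuity, $v<\bar v$ on $\{d=d_0\}$ for a short time. Comparing $\bar v$ with the smooth approximations, we find $v\le v_0$ in $B_\epsilon$ for that time.
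\end{proof}

Now let $(Y,t_0)$ be as in Theorem \ref{thm1}, and let $X_0\in R_{t_0}$ be joined to $Y$ by a segment in $\Sigma$. Take $X_0=0$, with tangent plane $\{y_{n+1}=0\}$. The segment lies in this plane and in $\M_{t_0}$. Near it, $\Sigma$ is the graph of a smooth convex function $v_0\ge0$. The set $\{Dv_0=0\}$ is a convex $k$-dimensional submanifold, which we place in $\R^k\times\{0\}$. We identify $Y$ with $(Y',0)\in\R^n$.

Put $z=D_{y''}v_0$. Then $(y',z)$ are coordinates near the segment, ranging over the product of a convex open set and a small ball. By the rank condition, the partial Legendre transform $\psi(y',z)=z\cdot y''-v_0$ satisfies $\psi_{y'y'}=0$. Thus
\begin{equation}\label{psi}
\psi=\varphi(z)-g(z)\cdot y',\qquad y''=\psi_z,\qquad Dv_0=(g(z),z),\qquad A:=\psi_{zz}>0,
\end{equation}
for smooth functions $\varphi$ and $g$. The rulings are the sets $\{z=\text{const}\}$, and $D^2v_0=A(dz,dz)$. Denote
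\[
w=v-v_0\ge0,\qquad N=\{(g(z),z)\},\qquad q=x'-g(x''),\qquad r=|q|,\qquad\rho=u-\varphi(x'').
\]
By Lemma \ref{pers} there are $a_0,\tau>0$ such that $w=0$ when $|y'|\le2a_0$, $z$ is small and $t\le t_0+\tau$.

\begin{lemma}\label{basic}
There is a neighbourhood $\mathcal O$ of $(Y,t_0)$ in which $v$ and $x=Dv$ are finite and continuous, and in which $x\in N$ exactly when $w=0$. In $\mathcal U=\mathcal O\cap\{w>0\}$ the function $v$ is smooth, $(x,t)$ are coordinates, and
\begin{equation}\label{b1}
2a_0r\le\rho\le q\cdot y',\qquad-u_t\approx r,\qquad|D^2u|\lesssim r^{-1},\qquad\det D^2u\approx r^{-1/\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Let $x$ be small and $t\le t_0+\tau$. On the ruling $z=x''$ we have $x\cdot y-v_0(y)=\varphi(x'')+q\cdot y'$. Therefore
\begin{equation}\label{u0}
\rho(x,t)\ge2a_0r,\qquad\rho(x,0)\ge q\cdot Y'+r/C .
\end{equation}
On $N$ we have $u\le u(\cdot,0)=\varphi(x'')$, so $\rho=0$ there.

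Suppose now that $x\in\p v(y,t)$, with $(y,t)$ close to $(Y,t_0)$. If $x\in N$, then $v(y,t)=x\cdot y-u(x,0)\le v_0(y)$. Hence $w=0$ and $x=Dv_0(y)$. If $x\notin N$, convexity in $x'$ gives $\rho\le q\cdot y'$, and so $u(x,0)-u(x,t)\gtrsim r$ by \eqref{u0}. Then Lemma \ref{hess} and \eqref{har} give \eqref{b1}. In this case $u$ is strictly convex near $x$, so $\p v(y,t)=\{x\}$. In particular $w>0$, since otherwise $Dv_0(y)\in\p v(y,t)$.

It follows that $0$ is an isolated point of the convex set $\p v(Y,t_0)$. So $\p v(Y,t_0)=\{0\}$, and $Y$ is interior to the domain of $v(\cdot,t_0)$. All subgradients at nearby points are therefore small, and the alternative above applies to them.
\end{proof}

\subsection{Basic identities}
On $\mathcal U$ we write $\la df,d\tilde f\ra=u^{ij}f_i\tilde f_j$, and $\|\cdot\|$ for the associated norm. By \eqref{ueq} and \eqref{b1},
\begin{equation}\label{ids}
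Lx_i=0,\quad Ly_i=\beta_i,\quad Lu=n+\tfrac1\alpha,\quad\la dx_i,dy_j\ra=\delta_{ij},\quad\|dy\|^2+|Lt|\lesssim r^{-1}.
\end{equation}
Given $\tau>0$, let $\chi(y,t)$ be a high power of a cutoff function which is compactly supported in $\mathcal O$ and equals $1$ near $(Y,t_0)$. Then
\begin{equation}\label{chi}
|D_y\log\chi|\lesssim\chi^{-\tau},\qquad\|d\log\chi\|^2+|L\log\chi|\lesssim\chi^{-\tau}r^{-1}.
\end{equation}
Let $p_a$, $\rho_{ab}$ be the derivatives of $\rho$ in $x''$ at fixed $q$, and put
\[
P=\|dx''\|^2,\qquad w^*=q\cdot y'-\rho=x'\cdot y'-u+\psi(y',x'').
\]
By \eqref{psi}, we have $p=\psi_z(y',z)-\psi_z(y',x'')$ and
\[
w^*-w=\psi(y',x'')-\psi(y',z)-\psi_z(y',z)\cdot(x''-z).
\]
Consequently
\begin{equation}\label{pw}
|p|\approx|x''-z|,\qquad w+|p|^2\approx w^*\lesssim r .
\end{equation}

\section{Growth estimates at the interface}\label{s3}

The following device will be used twice. Let $0\le W\lesssim r$ and $\tilde r\approx r$ be smooth in $\mathcal U$, and let $f_0(\tilde r)\approx\tilde rf_0'(\tilde r)\approx\tilde r^{1+\gamma}$ with $\gamma>0$. Suppose that the inequality $\chi W\le Mf_0(\tilde r)$ fails somewhere, with $M\ge1$. Then there is $\eps>0$ such that
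\[
\chi W\le f(\tilde r):=Mf_0(\tilde r)+\eps\tilde r^{1/2},
\]
with equality at some point of $\mathcal U$. At this point $W-f/\chi$ has a local maximum. With $\kappa=f'/\chi$ we have there
\begin{gather}
Mr^\gamma\lesssim\chi,\qquad r^\gamma\lesssim\kappa\approx W/r,\qquad dW=\kappa\,d\tilde r-W\,d\log\chi,\label{t1}\\
LW\le\kappa L\tilde r+\frac{f''}{f'}\,\kappa\|d\tilde r\|^2-2\kappa\la d\tilde r,d\log\chi\ra+C\kappa\chi^{-\tau}.\label{t2}
\end{gather}
In particular, $r$ is small at this point when $M$ is large.

We begin with a rough estimate. The choice of $\tilde r$ in its proof goes back to Tso \cite{T}.

\begin{lemma}\label{rough}
There is $\delta\in(0,\frac1{10})$ such that $w^*\lesssim r^{1+10\delta}$ near $(Y,t_0)$. In particular, $|p|\lesssim r^{1/2+5\delta}$.
\end{lemma}

\begin{proof}
Put $\tilde r=\rho-a_0r$ and $\Theta=r\|d(q/r)\|^2$. By \eqref{ids},
\[
L\tilde r=n+\tfrac1\alpha-u^{ab}A_{ab}(a_0q/r,x'')-a_0\Theta\le C-a_0\Theta,
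\]
\[
Lw^*\ge u^{ab}A_{ab}(y',x'')-C\ge P/C-C,\qquad dw^*=q\cdot dy'-p\cdot dx'' .
\]
Take $W=w^*$, $f_0=\tilde r^{1+\gamma}$ and $\tau=1$, and suppose that a touching point exists. There $\chi^{-1}\lesssim r^{-\gamma}$, and
\[
\kappa\,d\tilde r=q\cdot dy'-p\cdot dx''+w^*d\log\chi .
\]
We have $\|w^*d\log\chi\|^2\lesssim\kappa r^{1-\gamma}$, and $\|p\cdot dx''\|^2\lesssim\kappa rP$ by \eqref{pw}. Pair the identity with $q\cdot dy'$, which is orthogonal to $dx''$. Since $\la q\cdot dy',d\tilde r\ra=q\cdot D_{x'}\tilde r=O(r)$, we find $\|q\cdot dy'\|^2\lesssim\kappa r^{1-\gamma}$. Hence
\[
\kappa\|d\tilde r\|^2\lesssim r(P+r^{-\gamma}),
\]
where the constant in front of $P$ does not depend on $\gamma\in(0,1)$. As $f''\le\gamma f'/\tilde r$, inequality \eqref{t2} yields
\[
P/C+a_0\kappa\Theta\le C\gamma P+C\big(r^{-\gamma}P\big)^{1/2}+Cr^{-\gamma}.
\]
Fix $\gamma$ small, with $2n\gamma<\sigma$. Then $P+\kappa\Theta\lesssim r^{-\gamma}$.

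Consider the $n$ covectors $d\tilde r$, $e_j\cdot dq$ and $dx_a$, where the $e_j$ form an orthonormal basis of $q^\perp\subset\R^k$. Up to sign, their determinant is $q\cdot y'/r-a_0\ge a_0$. By Hadamard's inequality,
\[
r^{1/\alpha}\approx\det(u^{ij})\lesssim\|d\tilde r\|^2(r\Theta)^{k-1}P^m\lesssim r^{k-2n\gamma}.
\]
This is impossible for small $r$, that is, for large $M$. We take $\delta=\gamma/10$.
\end{proof}

On $N$ we have $\rho_{ab}=0$. The next lemma shows that the inequality $(\rho_{ab})\le0$ almost persists off $N$. We work with finite differences, because no bound better than $1/r$ is known in advance.

\begin{lemma}\label{cross}
Near $(Y,t_0)$ we have $(\rho_{ab})\le Cr^\delta I$, and
\begin{equation}\label{dz}
\big(\la dz_a,dz_b\ra\big)\le A(y',z)^{-1}+Cr^\delta I .
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1: An auxiliary function.}
Let $E_a=(g_a(x''),e_a)$ and $Z=|(\rho_{ab})|$. With $A=A(y',x'')$ we have
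\[
S_{ab}:=D^2u(E_a,E_b)=\rho_{ab}+A_{ab},\qquad dp_a=E_a\cdot dy-A_{ab}\,dx_b .
\]
Thus $\|dp\|^2=\operatorname{tr}S-2\operatorname{tr}A+A_{ab}A_{ac}u^{bc}$. Also $|\rho_{ab}|=|dp_a(E_b)|\le\|dp_a\|S_{bb}^{1/2}$. Hence
\begin{equation}\label{dp}
Z+P\lesssim1+\|dp\|^2,\qquad Z^2\lesssim(1+Z)\|dp\|^2 .
\end{equation}
By \eqref{ids}, we have $L\rho\le C$ and $Lp_a=E_a\cdot D\beta-u^{bc}\psi_{abc}(y',x'')$. Put
\[
\Phi=\rho^{-1-3\delta}|p|^2-M\rho^\delta,\qquad\mathcal E=r^{-1-3\delta}\|dp\|^2+Mr^{\delta-2}\|d\rho\|^2 .
\]
The first term of $\Phi$ is $O(r^{7\delta})$ by Lemma \ref{rough}. So for large $M$ we have $\Phi\le-\frac M2\rho^\delta$, and the Cauchy inequality gives
\begin{equation}\label{Phi}
L\Phi\ge\mathcal E/C-Cr^{-1}(Mr^\delta+P),\qquad\|d\Phi\|^2\lesssim Mr^\delta\mathcal E .
\end{equation}

{\bf Step 2: Finite differences.}
For $h\in\R^m$ with $0<|h|\le r^{1/2+\delta}$, set
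\[
\Delta=\rho(q,x''+h,t)-\rho(q,x'',t)-p\cdot h .
\]
Consider the path $(q,x''+\lambda h)$, $0\le\lambda\le1$. As long as it stays in $\mathcal U$, we have $|\dot y|^2\lesssim r^{-1}S(h,h)$. The integral of $S(h,h)$ is the increment of $p\cdot h$ plus $O(|h|^2)$, hence is $O(r^{1+2\delta})$. So $y$ moves by $O(r^\delta)$. If $\chi$ has small support, every such path starting in this support therefore stays in $\mathcal U$, and
\begin{equation}\label{De}
|\Delta|\lesssim\min\{r^{1/2+5\delta}|h|,\ r^{-1}|h|^2\}.
\end{equation}

For fixed $h$, the map $\Psi(x)=(x'+g(x''+h)-g(x''),\,x''+h)$ has Jacobian $1$. Let $\bar y=Du(\Psi x,t)$. The concavity of \eqref{ueq} gives
\[
L(u\circ\Psi-u)\ge\beta\circ\Psi-\beta+u^{ab}\,\bar y'\cdot\big(g_{ab}(x''+h)-g_{ab}(x'')\big).
\]
Subtract $L\big(\varphi(x''+h)-\varphi(x'')+p\cdot h\big)$ and use $|\bar y-y|\lesssim|h|/r$. The terms of first order in $h$ cancel, and we obtain
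\begin{equation}\label{LD}
L\Delta\ge-C|h|^2(1+P/r).
\end{equation}

{\bf Step 3: The maximum principle.}
Let $\Lambda=(\Delta-\eps)/|h|^2$ and $\tau=\delta/4$. We claim that $\chi\Lambda+\Phi\le0$ for a large $M$ independent of $\eps>0$. Suppose not. By \eqref{De}, the function $\chi\Lambda+\Phi$ is negative when $|h|=r^{1/2+\delta}$, and when $r$, $|h|$ or $\chi$ is small in terms of $\eps$. So it has a positive interior maximum in $(x,t,h)$. At this point
\[
Mr^\delta\lesssim\chi\Lambda\lesssim\chi/r,\qquad\chi^{-\tau}\lesssim r^{-\delta/2},\qquad\Lambda|h|\lesssim r^{1/2+5\delta},\qquad|h|\lesssim r^{1/2+4\delta}.
\]
In particular, $r$ is small when $M$ is large.

Move $x''$ in the direction $h$, keeping $q$ and $x''+h$ fixed. The first derivative vanishes, so
\[
\chi\big(2\Lambda-\rho_{ab}h_ah_b/|h|^2\big)+\chi\Lambda\,\p_h\log\chi+\p_h\Phi=0 .
\]
Here
\begin{align*}
|\Lambda\,\p_h\log\chi|&\le\Lambda S(h,h)^{1/2}\|d\log\chi\|\lesssim r^{4\delta}(1+Z),\\
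|\p_h\Phi|&\lesssim|h||p|\big(r^{-1-3\delta}Z+Mr^{\delta-1}\big)\lesssim r^{6\delta}(Z+Mr^\delta).
\end{align*}
Therefore $Mr^\delta\lesssim\chi\Lambda\lesssim Z$. By \eqref{dp}, it follows that $1+Z+P\lesssim r^{-2\delta}\|dp\|^2$.

Now keep $h$ fixed. Since $d(\chi\Lambda)=-d\Phi$, we deduce from \eqref{chi}, \eqref{Phi} and \eqref{LD} that
\begin{align*}
0&\ge L\Phi+\chi L\Lambda-2\la d\log\chi,d\Phi\ra+\chi\Lambda\big(L\log\chi-\|d\log\chi\|^2\big)\\
&\ge\mathcal E/C-Cr^{-1-\delta/2}(1+Z+P)\ge\big(r^{-1-3\delta}/C-Cr^{-1-5\delta/2}\big)\|dp\|^2>0 .
\end{align*}
This proves the claim. Letting $\eps\to0$ and then $h\to0$, we obtain $(\rho_{ab})\le Cr^\delta I$.

Finally, \eqref{psi} gives $A_{ab}(y',z)\,dz_b=\tilde E_a\cdot dy$, where $\tilde E_a=(g_a(z),e_a)$. Since $|\tilde E_a-E_a|\lesssim r^{1/2+5\delta}$, $|D^2u|\lesssim1/r$ and $S\lesssim I$, we have
\[
\la\tilde E_a\cdot dy,\tilde E_b\cdot dy\ra=D^2u(\tilde E_a,\tilde E_b)=S_{ab}+O(r^{5\delta}).
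\]
This proves \eqref{dz}.
\end{proof}

We now introduce the Legendre transform along the rulings. From here on let
\begin{equation}\label{xiU}
h=x''-z,\qquad\xi=x'-g(z)-Dg(z)h,\qquad U=u-\varphi(z)-D\varphi(z)\cdot h .
\end{equation}
Then $|h|\lesssim r^{1/2+5\delta}$ and $|\xi|\approx U\approx r$. Put $\vartheta=dx'-Dg(z)\,dx''$. By \eqref{psi} we have $U=\xi\cdot y'-w$, and
\begin{equation}\label{forms}
\begin{gathered}
dw=\xi\cdot dy'+Ah\cdot dz,\qquad dU=y'\cdot\vartheta-D^2\varphi(h,dz),\\
\la\vartheta_i,dy_j'\ra=\delta_{ij},\qquad\la\vartheta,dz\ra=0 .
\end{gathered}
\end{equation}
Here and below, $A=A(y',z)$.

\begin{lemma}\label{sharp}
Near $(Y,t_0)$ we have $w\lesssim r^{1+\sigma}$.
\end{lemma}

\begin{proof}
By \eqref{ids} and \eqref{dz},
\[
Lw=n-\tfrac1\alpha-A_{ab}\la dz_a,dz_b\ra+(x-Dv_0)\cdot D\beta\ge\sigma-Cr^\delta .
\]
Apply $L$ to the identity $y''=\psi_z(y',z)$, whose right side is affine in $y'$. Since $\|dz\|\lesssim1$, we get $|Lz|\lesssim r^{-1/2}$. As $\la dz,dx\ra=O(1)$, it follows from \eqref{xiU} that $|LU|\lesssim1+|h||Lz|\lesssim1$. By \eqref{forms},
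\[
\la dw,dU\ra=U+O(r^{1+\delta}),\qquad|\la dU,dy\ra|\lesssim1 .
\]

Take $W=w$, $\tilde r=U$ and $\tau=\delta/\sigma$, and define $f_0$ by $f_0(0)=0$, $f_0'(U)=U^\sigma\exp(-U^{\delta/2})$. Then $Uf''/f'\le\sigma-\frac\delta2U^{\delta/2}$. At a touching point we have $\chi^{-\tau}\lesssim r^{-\delta}$, and $\kappa\lesssim r^{10\delta}$ by Lemma \ref{rough}. Pairing \eqref{t1} with $dU$ gives $\kappa\|dU\|^2=U(1+O(r^\delta))$. So \eqref{t2} becomes
\[
\sigma-Cr^\delta\le\big(\sigma-\tfrac\delta2U^{\delta/2}\big)\big(1+O(r^\delta)\big)+Cr^{9\delta},
\]
which is false for small $r$.
\end{proof}

Regard $w$ as a function of $(y',z,t)$. It is convex in $y'$, and $w_{y'}=\xi$. Let $F(z,t)=\{y':w(y',z,t)=0\}$.

\begin{lemma}\label{chart}
The point $Y'$ lies on $\p F(0,t_0)$. Rotate $\R^k$ so that $e_1$ is an outer normal there. If $\xi\ne0$ is small and $(\xi/|\xi|,z,t)$ is close to $(e_1,0,t_0)$, then $\xi\cdot y'-w(y',z,t)$ has a maximum point $y'$, and $(y',z,t)\in\mathcal U$. This point tends to $Y'$ as $(|\xi|,\xi/|\xi|,z,t)\to(0,e_1,0,t_0)$.
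\end{lemma}

\begin{proof}
By Lemma \ref{sharp}, the $y'$-gradient of $w^{\sigma/(1+\sigma)}$ is bounded below in $\mathcal U$. There are points of $\mathcal U$ tending to $(Y,t_0)$. Following the gradient upwards from them for a short length $\eps$, we reach points where $w\gtrsim\eps^{1+1/\sigma}$. In the limit this shows that $Y'\in\p F(0,t_0)$. Following the gradient downwards from $(Y',z,t)$, we see that
\begin{equation}\label{lsc}
\dist(Y',F(z,t))\to0\quad\text{as }(z,t)\to(0,t_0).
\end{equation}

Next, as $\lambda\to0^+$ the functions $u(\lambda x',0,t_0)/\lambda$ converge to the support function of the face $\p u(0,t_0)$. The limit equals $e_1\cdot Y'$ at $x'=e_1$. By \eqref{u0} and Lemma \ref{hess}, their Hessians are uniformly bounded near $e_1$. So the limit is differentiable at $e_1$, and $Y'$ is the only point of $F(0,t_0)$ with outer normal $e_1$.

Now maximize $\xi\cdot y'-w$ over a small closed ball centred at $Y'$. By \eqref{lsc}, any limit of maximum points lies in $F(0,t_0)$ and satisfies $e_1\cdot y'\ge e_1\cdot Y'$. Hence it is $Y'$. So the maximum is eventually interior. There $w_{y'}=\xi\neq0$, and thus $w>0$.
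\end{proof}

\section{The blow-up limits}\label{s4}

\subsection{Derivation of the equation}
By Lemma \ref{chart}, we may use $(\xi,z,t)$ as coordinates. Then $U=\max_{y'}(\xi\cdot y'-w)$ is smooth, and
\[
U_\xi=y',\qquad U_z=-Ah,\qquad U_t=u_t .
\]
Let $G=D^2g(z)(h,\cdot)$, so that $\vartheta=d\xi+G\,dz$. At fixed $t$, we have
\[
dx\cdot dy=\vartheta\cdot dy'+A\,dx''\cdot dz,\qquad A\,dx''=(A-\psi_{zzz}\cdot h)\,dz-dU_z+G^Tdy' .
\]
Hence the metric $D^2u=dx\cdot dy$ splits as
\begin{equation}\label{split}
\begin{gathered}
dx\cdot dy=U_{\xi\xi}(\vartheta,\vartheta)+\C(dz,dz),\\
\C=A-U_{zz}-\psi_{zzz}\cdot h+G^TU_{\xi z}+U_{z\xi}G-G^TU_{\xi\xi}G .
\end{gathered}
\end{equation}
The Jacobian of $(\xi,z)\mapsto y$ is $\det U_{\xi\xi}\det A$. Comparing volume forms, we get
\[
\det D^2u=\det U_{\xi\xi}\,(\det A)^2/\det\C .
\]

From now on $r$ denotes $\xi_1$, which is comparable to the previous $r$. Put
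\[
\theta=\frac{(\xi_2,\dots,\xi_k)}{r},\qquad s=\frac2\sigma r^{\sigma/2},\qquad\zeta(s,\theta,z,t)=\frac Ur,\qquad b_0=1+\frac2\sigma .
\]
Then
\begin{equation}\label{yw}
y'=\Big(\zeta+\frac\sigma2s\zeta_s-\theta\cdot\zeta_\theta,\ \zeta_\theta\Big),\qquad w=\frac2\sigma\,r^{1+\sigma}\,\frac{\zeta_s}s .
\end{equation}
In the basis $(1,\theta),e_2,\dots,e_k$, the entries of $U_{\xi\xi}$ are $r^{\sigma-1}\Pi$, $r^{\sigma/2-1}\zeta_{s\theta}$ and $r^{-1}\zeta_{\theta\theta}$, where
\[
\Pi=\zeta_{ss}+\frac{b_0}s\zeta_s .
\]
Therefore \eqref{ueq} becomes
\begin{equation}\label{zeq}
\frac1\alpha\log(-\zeta_t)+\log\det\B-\log\det\C=\beta(x)-2\log\det A,\qquad
\B=\begin{pmatrix}\Pi&\zeta_{s\theta}\\ \zeta_{\theta s}&\zeta_{\theta\theta}\end{pmatrix}.
\end{equation}

For a function $W(s,\theta,z,t)$ we denote
\begin{align*}
\D^1W&=(W,\ W_s,\ W_\theta,\ \sqrt r\,W_z),\\
\D^2W&=(W_t,\ W_{ss},\ W_s/s,\ W_{s\theta},\ W_{\theta\theta},\ \sqrt r\,W_{sz},\ \sqrt r\,W_{\theta z},\ rW_{zz}).
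\end{align*}
Note that $h=-rA^{-1}\zeta_z$, so $|\sqrt r\,\zeta_z|\lesssim r^{5\delta}$. The quantities $x$, $A$, $h/\sqrt r$, $\sqrt r\,U_{\xi z}$ and $rU_{\xi\xi}$ are smooth functions of $(\sqrt r,s,\theta,z,\D^1\zeta,\D^2\zeta)$. Hence \eqref{zeq} has the form
\begin{equation}\label{Feq}
\mathcal F(\sqrt r,s,\theta,z,\D^1\zeta,\D^2\zeta)=0
\end{equation}
with $\mathcal F$ smooth. Moreover, $\C-(A-r\zeta_{zz})$ is a smooth function of the same arguments which vanishes when $\sqrt r\,\zeta_z=0$.

Let us translate the previous estimates. By \eqref{split}, we have $\la dz,dz\ra=\C^{-1}$ and
\[
\la dy',dy'\ra=U_{\xi\xi}+V\C^{-1}V^T,\qquad V=U_{\xi z}-U_{\xi\xi}G .
\]
So \eqref{ids} and \eqref{dz} give $U_{\xi\xi}\lesssim I/r$, $\C\ge A-Cr^\delta I$, and $r|U_{\xi z}e|^2\lesssim\C(e,e)$ for unit vectors $e$. In particular, $\zeta_{\theta\theta}\lesssim I$ and
\[
r\zeta_{zz}(e,e)=(A-\C)(e,e)+O\big(r^\delta\C(e,e)^{1/2}\big).
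\]
Since $-\zeta_t\approx1$, equation \eqref{zeq} gives
\[
\Pi\gtrsim\Pi\det\zeta_{\theta\theta}\ge\det\B\approx\det\C\gtrsim|\C|\gtrsim1 .
\]
By Lemma \ref{sharp}, we have $0<\zeta_s\lesssim s$, and so $\zeta_s=s^{-b_0}\int_0^s\lambda^{b_0}\Pi\,d\lambda$. We conclude that
\begin{equation}\label{zb}
\begin{gathered}
-\zeta_t\approx1,\qquad\zeta_s\approx s,\qquad\int_s^{2s}\Pi\lesssim s,\qquad\Pi^{-1}I\lesssim\zeta_{\theta\theta}\lesssim I,\\
-C\Pi I\le r\zeta_{zz}\le Cr^\delta I,\qquad\sqrt r\,|\zeta_{\theta z}|\lesssim\Pi .
\end{gathered}
\end{equation}

\subsection{Compactness}
Let $\mathbb H=\{s>0\}\times\R^{k-1}\times\R^m\times\R$ and
\[
\mathcal S_\lambda(s,\theta,z,t)=(\lambda s,\ \lambda\theta,\ \lambda^{1+1/\sigma}z,\ \lambda^2t).
\]
Let $\X_j=(s_j,\theta_j,z_j,t_j)$, where $s_j\to0$ and $(\theta_j,z_j,t_j)$ stays near $(0,0,t_0)$. Put $\lambda_j=r_j^{\sigma/2}$. The \emph{rescaling of $W$ at $\X_j$} is
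\[
\hat W_j(\X)=\lambda_j^{-2}\,W\big((0,\theta_j,z_j,t_j)+\mathcal S_{\lambda_j}\X\big)-\ell_j(\theta,z).
\]
Here $\ell_j$ is the affine function for which $\hat W_j$ and its gradient in $(\theta,z)$ vanish at $\X_*=(2/\sigma,0,0,0)$. This operation preserves the values of $\D^2W$.

\begin{lemma}\label{comp}
A subsequence of $\hat\zeta_j$ converges in $C^\infty_{loc}(\mathbb H)$. The limit satisfies $\zeta_{zz}\le0$ and
\begin{equation}\label{model}
\frac1\alpha\log(-\zeta_t)+\log\det\B-\log\det(A_0-r\zeta_{zz})=\text{\rm const},
\end{equation}
where $A_0>0$ is a constant matrix.
\end{lemma}

\begin{proof}
{\bf Step 1: Uniform convergence.}
Let $\bar\zeta_j$ be the average of $\hat\zeta_j$ over $1\le s\le2$. By \eqref{zb} and Jensen's inequality,
\[
|D^2_{\theta,z}\bar\zeta_j|\lesssim1,\qquad D^2_\theta\bar\zeta_j\gtrsim I,\qquad|\hat\zeta_j-\bar\zeta_j|\lesssim1+s^2 .
\]
Along the $\theta$-axes and $z$-axes through $\X_*$ we have $\hat\zeta_j\lesssim|\theta|^2+|z|^2$. Hence $\bar\zeta_j$ and $D_{\theta,z}\bar\zeta_j$ are bounded at the origin. So the $\hat\zeta_j$ are locally bounded. They are also locally Lipschitz in $(s,t)$, convex in $\theta$ and semiconcave in $z$, uniformly in $j$. A subsequence therefore converges locally uniformly. The limit $\zeta^\infty$ is concave in $z$, and
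\begin{equation}\label{coer}
\zeta^\infty\ge(s^2+|\theta|^2+t_-)/C-C(1+t_+)\qquad\text{for }|z|\le1 .
\end{equation}

{\bf Step 2: Return to $u$.}
For each $j$, translate $x$ and $t$, apply a shear to $x$, and subtract an affine function from $u$. We can thus arrange that $\theta_j,z_j,t_j$ vanish, that $g,Dg,\varphi,D\varphi$ vanish at $0$, and that $\zeta,\zeta_\theta$ vanish at $\X_j$. These changes are uniformly bounded, and they preserve \eqref{xiU} and $\hat\zeta_j$. Along a subsequence, $A_j=D^2\varphi(0)\to A_0>0$. Put $\omega=A_j^{-1}\zeta_z(\X_j)$, so that $\sqrt{r_j}\,\omega\to0$. With $x'=(x_1,x_*)$, define
\[
\hat u_j(x,t)=\frac1{r_j\lambda_j^2}\,u\big(r_jx_1,\ r_j\lambda_jx_*,\ \sqrt{r_j}\,\lambda_jx''-r_jx_1\omega,\ \lambda_j^2t\big),\qquad\hat U_j=r\hat\zeta_j .
\]

In the original variables, take any $x$ and $z$, and define $h$ and $\xi$ by \eqref{xiU}. Then
\begin{equation}\label{young}
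u(x,t)\ge U(\xi,z,t)+\varphi(z)+D\varphi(z)\cdot h,
\end{equation}
because the right side is the maximum of $x\cdot y-v$ on the ruling $z$. Equality holds at any local maximum of the right side in $z$, since $x\cdot y-v$ is concave in $y$. For fixed $(\xi,z)$, the difference of the two sides is a convex function of $x''$ with minimum $0$. So equality also holds at any local minimum of this difference.

On compact sets of the rescaled variables we have $z=O(\sqrt{r_j}\lambda_j)$, $h=o(\sqrt{r_j})$ and $\xi-x'=o(r_j\lambda_j)$. Hence \eqref{young} becomes
\begin{equation}\label{young2}
\hat u_j(x,t)\ge\hat U_j(x'+o(1),z,t)+A_jz\cdot x''-\tfrac12A_jz\cdot z+o(1),
\end{equation}
where the terms $o(1)$ are functions of $(x,z)$ tending to zero in $C^\infty_{loc}$. The limit of the right side is uniformly concave in $z$. Therefore, locally uniformly in $\{x_1>0\}$,
\begin{equation}\label{uinf}
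\hat u_j\to u^\infty:=\max_z\big\{U^\infty(x',z,t)+A_0z\cdot x''-\tfrac12A_0z\cdot z\big\},\qquad U^\infty=r\zeta^\infty .
\end{equation}
The points of equality correspond to points of $\mathcal U$. So on compact sets, for large $j$, the function $\hat u_j$ is smooth and $-\p_t\hat u_j\approx x_1$. It solves \eqref{ueq} with a right side which converges smoothly to a constant.

{\bf Step 3: Smooth convergence.}
By \eqref{coer}, the sets $\{u^\infty\le Mx_1-1,\ t\le M\}$ are compact in $\{x_1>0\}$. They exhaust this half-space as $M\to\infty$. Lemma \ref{pog} thus bounds $D^2\hat u_j$ locally. By the Evans-Krylov and Schauder estimates, $\hat u_j\to u^\infty$ smoothly, and $D^2u^\infty>0$.

Since $U^\infty$ is concave in $z$, every $z$ is the maximum point in \eqref{uinf} for some $x''$. For given $(\xi,z,t)$, the function $u^\infty(\xi,x'',t)-A_0z\cdot x''$ therefore has a minimum in $x''$, which is non-degenerate. Applying the implicit function theorem to the equality case of \eqref{young2}, we obtain $\hat U_j\to U^\infty$ smoothly. Now \eqref{model} follows from \eqref{zeq}.
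\end{proof}

Following the conventions of the edge calculus \cite{M}, we say that $W\in\A^\mu$ if $W$, and all its derivatives by products of the vector fields
\begin{equation}\label{vf}
s\p_s,\qquad s\p_\theta,\qquad s\sqrt r\,\p_z,\qquad s^2\p_t,
\end{equation}
are $O(s^{-\mu})$. This is required locally uniformly for $(\theta,z,t)$ in a fixed neighbourhood of $(0,0,t_0)$. The fields \eqref{vf} are invariant under $\mathcal S_\lambda$. Since the sequence $\X_j$ in Lemma \ref{comp} is arbitrary, we obtain
\begin{equation}\label{unif}
\D^1\zeta,\ \D^2\zeta\in\A^0,\qquad\B\approx I,\qquad\C\approx I .
\end{equation}
For every limit in Lemma \ref{comp}, the bounds for $\D^2\zeta$ and its derivatives, and for $\B$ and $\C$, hold uniformly on all of $\mathbb H$.

\subsection{A Liouville theorem}
For flat sides the corresponding results are in \cite{HTW,HWZ1}.

\begin{lemma}\label{liou}
Every limit in Lemma \ref{comp} is the sum of an affine function of $(\theta,z,t)$ and $\frac12Q^*s^2+\frac12B^*(\theta,\theta)$, with constant $Q^*>0$ and $B^*>0$.
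\end{lemma}

\begin{proof}
Write $\zeta$ for the limit, and $\C=A_0-r\zeta_{zz}$. With upper indices denoting inverse matrices, the linearization of \eqref{model} is
\[
\mathcal L=\frac1{\alpha\zeta_t}\p_t+\B^{ss}\Big(\p_s^2+\frac{b_0}s\p_s\Big)+2\B^{s\theta}\p_{s\theta}+\B^{\theta\theta}\p_{\theta\theta}+r\,\C^{ab}\p_{z_az_b}.
\]
By the uniform bounds, $R^{-2}\zeta\circ\mathcal S_R$ converges smoothly, modulo affine functions of $(\theta,z)$, along a sequence $R\to\infty$. Call the limit $\tilde\zeta$.

{\bf Step 1: Bounded subsolutions.}
Let $W$ be a smooth function of $\D^2\zeta$, and let $\tilde W$ be the same function of $\D^2\tilde\zeta$. Suppose that $\mathcal LW+\frac esW_s\ge0$, where $e=0$ or $e=2\B^{ss}$. We claim that $\tilde W=\sup W$ in $\{t<0\}$.

The function $f_R=\sup W-W\circ\mathcal S_R\ge0$ is a supersolution of the rescaled equation. Note that $\mathcal Ls^2\gtrsim1$ and $\mathcal L(1/r)=0$. So $-1/r$ is a subsolution. For a large $M$ and $r\le1$, so is
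\[
\phi=Ms^2+\tau+t-|\theta|^2-|z|^2 .
\]
Let $\tau>0$ be small, and consider the box
\[
Ms^2<\tau,\qquad|\theta|^2+|z|^2<3\tau,\qquad-2\tau<t\le\tau .
\]
In this box $\phi\le3\tau$, and $\phi\le0$ on the faces $t=-2\tau$ and $|\theta|^2+|z|^2=3\tau$. Let $m_R$ be the minimum of $f_R$ on the face $Ms^2=\tau$. The maximum principle gives $f_R\ge m_R\phi/(3\tau)-\eps/r$ for every $\eps>0$. Let $\eps\to0$ and evaluate at $\mathcal S_R^{-1}\X$, for a fixed $\X$. We get $\limsup m_R\le3(\sup W-W(\X))$. As $\X$ is arbitrary, $m_R\to0$. Thus $\tilde W$ attains the value $\sup W$ at a point with $s>0$ and $t\ge-2\tau$. The claim follows from the strong maximum principle, on letting $\tau\to0$.

{\bf Step 2: Three subsolutions.}
Since $\mathcal L\zeta_t=0$, Step 1 applied to $\pm\zeta_t$ shows that $\zeta_t$ is constant.

Next let $Q=\zeta_s/s$. Applying $s^{-1}\p_s$ to \eqref{model}, we find
\[
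\mathcal LQ+\frac{2\B^{ss}}sQ_s=2\B^{ss}\zeta_{\theta\theta}^{-1}(Q_\theta,Q_\theta)-\frac{2r}{\sigma s^2}\,\C^{ab}\zeta_{z_az_b}\ge0 .
\]
Hence $\tilde\zeta_s/s=Q^*:=\sup Q$ for $t<0$. The same identity for $\tilde\zeta$ then gives $\tilde\zeta_{zz}=0$ there. Moreover, $\tilde\zeta_{\theta z}$ is independent of $s$ and $\sqrt r\,\tilde\zeta_{\theta z}$ is bounded, so $\tilde\zeta_{\theta z}=0$.

Finally, let $u=u^\infty$ be as in \eqref{uinf}. It solves \eqref{ueq} with constant right side. A variation $W$ of $\zeta$ produces the variation $x_1W$ of $u$. So $\mathcal LW=L(x_1W)$ at corresponding points. For $e\in\{0\}\times\R^{k-1}\times\{0\}$, the functions $u(x+\lambda x_1e,t)$ solve the same equation as $u$. Differentiating twice in $\lambda$ and using concavity, we get $L(x_1^2u_{ee})\ge0$. Thus
\[
W_e:=x_1u_{ee}=\zeta_{\theta\theta}(e,e)+r\,\C^{-1}(\zeta_{z\theta}e,\zeta_{z\theta}e)
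\]
satisfies $\mathcal LW_e\ge0$. By Step 1, $\tilde\zeta_{\theta\theta}$ is a constant matrix $B^*$ for $t<0$, and $B^*(e,e)=\sup W_e$. In particular, $\zeta_{\theta\theta}\le B^*$ on $\mathbb H$.

{\bf Step 3: Conclusion.}
Equation \eqref{model} now reads $\det\B=c_0\det\C$, for a constant $c_0$. For $\tilde\zeta$ it gives $(1+b_0)Q^*\det B^*=c_0\det A_0$. For $\zeta$ it gives
\[
\Pi\det B^*\ge\Pi\det\zeta_{\theta\theta}\ge\det\B=c_0\det\C\ge c_0\det A_0 .
\]
So $\Pi\ge(1+b_0)Q^*$, and $Q=s^{-1-b_0}\int_0^s\lambda^{b_0}\Pi\,d\lambda\ge Q^*$. Hence $Q=Q^*$, and all the inequalities above are equalities. Thus $\zeta_{\theta\theta}=B^*$ and $\zeta_{zz}=0$. Since $W_e\le B^*(e,e)$, also $\zeta_{\theta z}=0$.
\end{proof}

\section{The regularity of the interface}\label{s5}

\subsection{Tangential derivatives}
Let $\mathcal L_0W=\mathcal F_{\D^2\zeta}\cdot\D^2W$ be the principal part of the linearization of \eqref{Feq}. By \eqref{unif}, its coefficients belong to $\A^0$. By Lemma \ref{liou} and the fact that $\sqrt r\,\zeta_z\to0$, any sequence of rescalings of $\mathcal L_0$ has a subsequence converging smoothly to an operator
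\[
\mathcal L_\infty=-a_1\p_t+a_2\Big(\p_s^2+\frac{b_0}s\p_s\Big)+a^{ij}\p_{\theta_i\theta_j}+r\,\tilde a^{ab}\p_{z_az_b},
\]
with constant positive $a_1$, $a_2$, $(a^{ij})$ and $(\tilde a^{ab})$. The next lemma replaces the Schauder estimate. It is proved by the scaling method of Simon \cite{Si}.

\begin{lemma}\label{lin}
Let $0<\mu<\nu<1+b_0$, and let $W$ have compact support in $(\theta,z,t)$. If $\D^2W\in\A^\nu$ and $\mathcal L_0W\in\A^\mu$, then $\D^2W\in\A^\mu$.
\end{lemma}

\begin{proof}
By the interior Schauder estimates for the rescalings of $W$, it suffices to show that $\D^2W=O(s^{-\mu})$. If this fails, the finite numbers
\[
M_\eps=\sup\frac{|\D^2W|}{s^{-\mu}+\eps s^{-\nu}}
\]
tend to infinity as $\eps\to0$. For a sequence $\eps_j\to0$, choose points $\X_j$ at which the quotient exceeds $M_{\eps_j}/2$. Then $s_j\to0$. Rescale $W$ at $\X_j$ and divide by $|\D^2W(\X_j)|$. The right sides of the rescaled equations tend to zero smoothly. So a subsequence converges smoothly to a function on $\mathbb H$, again called $W$, with
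\[
\mathcal L_\infty W=0,\qquad|\D^2W|\lesssim s^{-\mu}+s^{-\nu},\qquad|\D^2W(\X_*)|=1 .
\]

Let $\p$ be either $\p_t$ or a second derivative in $(\theta,z)$. Let $\phi(\theta,z,t)$ be a test function, and put $V=\phi*\p W$. Then $\mathcal L_\infty V=0$. The function $V$ is bounded on each slab $s_1\le s\le s_2$, and tends to $0$ uniformly as $s\to\infty$. For $s\le1$ we have $|V_s|=|\p\phi*W_s|\lesssim s^{1-\nu}$. Since $\nu<1+b_0$, it follows that $V=o(s^{1-b_0})$ uniformly as $s\to0$. The maximum principle for bounded solutions on slabs now gives $|V|\le\eps(1+s^{1-b_0})$ for every $\eps>0$. So $V=0$.

Thus $W$ is independent of $t$ and affine in $(\theta,z)$. The equation reduces to $(s^{b_0}W_s)_s=0$, and $|W_s|\lesssim s^{1-\nu}$ near $s=0$ forces $W_s=0$. Hence $\D^2W=0$, a contradiction.
\end{proof}

\begin{lemma}\label{tang}
For every derivative $\p^J$ in $(\theta,z,t)$ and every $\mu>0$, we have $\D^2\p^J\zeta\in\A^\mu$.
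\end{lemma}

\begin{proof}
Integrating in $s$, we see that
\begin{equation}\label{gain}
\D^2W\in\A^\nu\quad\Longrightarrow\quad\D^1W\in\A^\mu\ \text{ whenever }\mu>0\text{ and }\mu\ge\nu-1 .
\end{equation}
We argue by induction on $|J|$. The case $J=0$ is \eqref{unif}. Let $W=\p^J\zeta$. The operators $\D^1$ and $\D^2$ commute with $\p^J$. By \eqref{vf}, one derivative in $(\theta,z,t)$ raises the index of $\A^\mu$ by at most $\max\{2,1+1/\sigma\}$, which is less than $1+b_0$. So the induction hypothesis gives $\D^2W\in\A^\nu$ for some $\nu<1+b_0$.

Apply $\p^J$ to \eqref{Feq}. We get
\[
\mathcal L_0W=-\mathcal F_{\D^1\zeta}\cdot\D^1W+f,
\]
where $f$ is a polynomial in $\D^1\p^I\zeta$ and $\D^2\p^I\zeta$, $|I|<|J|$, with coefficients in $\A^0$. Thus $f\in\A^\mu$ for all $\mu>0$. For a cutoff function $\chi(\theta,z,t)$, the commutators of $\chi$ with $\mathcal L_0$ and $\D^2$ involve only $\D^1W$. By \eqref{gain} and Lemma \ref{lin}, we conclude that $\D^2(\chi W)\in\A^\mu$ whenever $\mu>0$ and $\mu\ge\nu-1$. Finitely many repetitions complete the induction.
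\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm1}]
{\bf Step 1: The interface.}
By Lemma \ref{tang}, $\p^J\zeta_s=O(s^{1-\mu})$ for all $J$ and all $\mu>0$. Hence, as $s\to0$, the function $\zeta$ converges with all its tangential derivatives to a smooth function $\zeta_0(\theta,z,t)$. By \eqref{zb} and \eqref{unif},
\[
-\p_t\zeta_0\approx1,\qquad D^2_\theta\zeta_0\approx I .
\]
By \eqref{yw}, the point $(\zeta_0-\theta\cdot D_\theta\zeta_0,\ D_\theta\zeta_0)$ belongs to $F(z,t)$. Since $U\ge\xi\cdot y'$ for $y'\in F(z,t)$, it is a boundary point with outer normal $(1,\theta)$. It equals $Y'$ at $(0,0,t_0)$. Write $y'=(y_1,y_*)$. Near $(Y,t_0)$ these points form a smooth graph $y_1=\eta(y_*,z,t)$, with $\eta_t<0$ and $D^2_{y_*}\eta<0$. As $F(z,t)$ is convex and contains the ball $\{|y'|\le2a_0\}$, the set $\{w=0\}$ coincides with $\{y_1\le\eta\}$ near $(Y,t_0)$. This proves (1).

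In particular, $e_1$ is the only outer normal at $Y'$. By convexity, $\xi/|\xi|\to e_1$ as points of $\mathcal U$ tend to $(Y,t_0)$. So the coordinates $(s,\theta,z,t)$ cover $\mathcal U$ near this point.

{\bf Step 2: The normal direction.}
With $Q=\zeta_s/s$, we write \eqref{zeq} as the ODE
\begin{equation}\label{ode}
sQ_s+(1+b_0)Q=\Pi=s^2\zeta_{\theta\theta}^{-1}(Q_\theta,Q_\theta)+\frac{e^{\beta(x)}\det\C}{(-\zeta_t)^{1/\alpha}(\det A)^2\det\zeta_{\theta\theta}} .
\end{equation}
Thus
\begin{equation}\label{int}
Q(s)=\int_0^1\lambda^{b_0}\Pi(\lambda s)\,d\lambda,\qquad\zeta(s)=\zeta_0+s^2\int_0^1\lambda Q(\lambda s)\,d\lambda .
\end{equation}
By \eqref{split} and \eqref{yw}, the right side of \eqref{ode} is a smooth function of $r,s^2,\theta,z$, of tangential derivatives of $\zeta$ and $s^2Q$, and of $s^2\Pi$ and $s^2Q_\theta\otimes Q_\theta$.

Say that a function has an expansion of order $\tau$ if it is a polynomial in $(r,s^2)$, with coefficients smooth in $(\theta,z,t)$, plus a remainder which is $O(s^\tau)$ together with all its derivatives by $s\p_s,\p_\theta,\p_z,\p_t$. Lemma \ref{tang} and \eqref{ode} show that $\Pi$ has an expansion of order $1$. If $\Pi$ has an expansion of order $\tau>0$, then by \eqref{int} so has $Q$, and $\zeta$ has one of order $\tau+2$. By \eqref{ode}, $\Pi$ then has one of order $\tau+2$. So $Q$ and $\zeta$ have expansions of every order. The leading coefficient $Q_0(\theta,z,t)$ of $Q$ is positive by \eqref{zb}.

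Since $D_{y_*}\eta=-\theta$ at $y_*=D_\theta\zeta_0$, formula \eqref{yw} gives
\[
y_1-\eta(y_*,z,t)=\frac{1+\sigma}2\,s^2\big(Q_0+o(1)\big),\qquad w=\frac2\sigma\,r^{1+\sigma}\big(Q_0+o(1)\big).
\]
Also $\dist(X,\Omega_t)=(1+o(1))\,w/\sqrt{1+|Dv_0|^2}$, because $Dv$ is continuous. This proves (2).

If $1/\sigma$ is an integer, then $r$ is a polynomial in $s^2$. So $Q$, $\zeta$, $y'$ and $w$ are smooth functions of $(s^2,\theta,z,t)$ up to $s=0$. The map $(s^2,\theta)\mapsto(y_1-\eta,y_*)$ has invertible differential at $s=0$. Hence $w$ is a smooth function of $(y,t)$ up to the interface, which is (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By Lemma \ref{pers} and the compactness of $\p\Omega'$, we have $T^*>0$. Let $0<t<T^*$. Comparison with the shrinking balls shows that $\Omega_t\subset\operatorname{int}B$. So each ruling meets $\M_t$ in a compact convex subset of $\Sigma$ with nonempty relative interior. The rulings of $\Sigma$ are convex, so every point of $\Gamma_t$ is accessible.

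Follow a ray in a ruling, starting from a point of $R_t$. By Theorem \ref{thm1}, it leaves $\M_t$ at the first point where it meets $\Gamma_t$. Thus $\Gamma_t$ is the union of the relative boundaries of these convex sets. By Theorem \ref{thm1}, their inverse Gauss maps combine to a diffeomorphism from $\mathbb S^{k-1}\times\p\Omega'$ onto $\Gamma_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
It suffices to work near the origin, and we may assume that $\varphi(0)=0$ and $D\varphi(0)=0$. The hypotheses imply that $u$ is strictly convex. Moreover, $\p u(0,z)=F(z)\times\{D\varphi(z)\}$, where $F(z)$ is a convex body whose support function is the tangent cone.

We first show that $|D^2u|\lesssim1/|x'|$ near $0$, as in \cite{JX}. For small $\bar x$ with $\bar x'\ne0$, put
\[
\ell(x)=\varphi(\bar x'')+D\varphi(\bar x'')\cdot(x''-\bar x'')+\Big(D_{x'}u(\bar x)+\epsilon\frac{\bar x'}{|\bar x'|}\Big)\cdot x' .
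\]
Then $\ell\le u$ on $\{x'=0\}$, and $\ell-u\ge\epsilon|\bar x'|$ at $\bar x$. As $\bar x\to0$, the function $\ell$ stays within $\epsilon+o(1)$ of a supporting function of $u$ at $0$. By strict convexity, $\ell<u$ on $\p B_{1/2}$ for a fixed small $\epsilon$. The elliptic form of Lemma \ref{pog}, applied to $\ell-\frac\epsilon2|\bar x'|$, gives the bound.

Let $v$ be the Legendre transform of $u|_{\overline B_{1/2}}$, and let $v_0(y)$ be the Legendre transform of $\varphi$, evaluated at $y''$. Then \eqref{psi} holds with $g=0$. For small $y''$ we have $w=v-v_0\ge0$, with $w=0$ when $|y'|\le2a_0$. Fix any $Y'\in\p F(0)$. The proof of Lemma \ref{basic} gives its conclusions near $(Y',0)$, with $1/\alpha=0$ and without the statement on $u_t$.

Sections \ref{s3}--\ref{s5} use the flow only through equation \eqref{ueq}, Lemmas \ref{pog} and \ref{basic}, and the Hessian bound in the proof of Lemma \ref{chart}, which we have just verified. They remain valid, with $\sigma=k$ and $L=u^{ij}\p_{ij}$, when the variable $t$ and all terms containing it are deleted. Hence the support function of $F(z)$ is smooth in the direction and in $z$, with Hessian of rank $k-1$, near every outer normal at $Y'$. Since $Y'$ is arbitrary, this covers all directions. The singular part of the Monge-Amp\`ere measure has density $|F(z)|\det D^2\varphi(z)$, which is therefore smooth and positive.
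\end{proof}

\end{document}
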